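\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[french,english]{babel}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A two-point proof of Lipschitz regularity]{A two-point proof of Lipschitz
regularity for almost minimizers of variable coefficient Bernoulli-type functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-.7cm}
\begin{abstract}
In \cite{DEST}, David, Engelstein, Smit Vega Garcia and Toro showed that almost
minimizers of the one-phase and two-phase Bernoulli functionals, with H\"older
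coefficients and bounded weights, are locally Lipschitz. We give a short,
self-contained proof of this theorem that uses no monotonicity formula. The two
phases are controlled by the pointwise inequality $u^+(x)u^-(y)\le C|x-y|^2$, which we
deduce from an approximate mean value property by doubling the variables.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
Dans \cite{DEST}, David, Engelstein, Smit Vega Garcia et Toro ont montr\'e que les
presque minimiseurs des fonctionnelles de Bernoulli \`a une ou deux phases, \`a
coefficients h\"old\'eriens et poids born\'es, sont localement lipschitziens. Nous en
donnons une preuve courte, sans formule de monotonie. Elle repose sur l'in\'egalit\'e
$u^+(x)u^-(y)\le C|x-y|^2$, d\'eduite d'une propri\'et\'e de la moyenne approch\'ee par
d\'edoublement des variables.
\end{abstract}
\selectlanguage{english}

\section{Introduction}

In \cite{DT}, David and Toro proved that almost minimizers of the functionals of Alt
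and Caffarelli \cite{AC} and of Alt, Caffarelli and Friedman \cite{ACF} are locally
Lipschitz. For energies with H\"older continuous coefficients, regularity away from the
free boundary is due to de Queiroz and Tavares \cite{QT}. The Lipschitz bound across
the free boundary is the main result of David, Engelstein, Smit Vega Garcia and Toro
\cite[Theorems 6.1 and 8.1]{DEST}. In this paper we give a simpler proof of that
result, under the same hypotheses and with a gradient bound that is linear in the data
(Theorem \ref{T:main}).

For one phase and the Laplacian, a short proof was found by De Silva and Savin
\cite{DS}. The two-phase case is harder. The proofs that we know, in \cite{DT},
\cite{DEST} and in the related work of Trey \cite{Trey}, all rest on a version of the
monotonicity formula of \cite{ACF}, and hence on the Friedland--Hayman inequality
\cite{FH}. In \cite{DT} and \cite{DEST} the formula must first be extended to functions
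that solve no equation, and it is then fed into a stopping time argument. Dipierro and
Karakhanyan \cite{DK} (for minimizers) and De Silva and Savin \cite{DS2} (for viscosity
solutions) avoid the formula. They appeal instead to the regularity of flat free
boundaries, which is not available when the weights are only bounded.

The present proof differs from that of \cite{DEST} in two respects. First, the
monotonicity formula is replaced by the inequality
\begin{equation}\label{e:intro}
u^+(x)\,u^-(y)\le C|x-y|^2,
\end{equation}
which we prove directly, by examining a point where a variant of the quotient of the
two sides is largest. Second, there is no stopping time and no classification of
scales. On a ball of radius $r$ around a zero of $u$, the averages of $u^+$ and $u^-$
differ by $O(r)$, by comparison with harmonic functions. Their product is $O(r^2)$, by
\eqref{e:intro}. So both averages are $O(r)$, and the Lipschitz bound follows quickly.
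Apart from basic facts on Sobolev and harmonic functions, the only result we quote is
Morrey's Dirichlet growth theorem.

Several of the tools are borrowed. The energy estimate in Section \ref{S:cont} is that
of \cite{DT} and \cite{DEST}, and we include its short proof. Doubling the variables
with a strictly concave modulus is the method of Ishii and Lions \cite{IL}. Moving the
two points as mirror images of each other is the reflection coupling of Lindvall and
Rogers \cite{LR}, which was applied to mean value identities in \cite{LP} and
\cite{AP}. The idea of testing an almost minimizer at a contact point on a small but
definite scale appears in \cite{DS}. The closest work in spirit is that of Ara\'ujo,
Teixeira and Urbano \cite{ATU}, who use the Ishii--Lions method in place of a
monotonicity formula in a two-phase problem for the infinity Laplacian. They work with
the difference $u(x)-u(y)$, and use a prescribed bound on the slope when one of the two
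points lies on the free boundary. We have no such information. The step that appears to
be new is to use the product $u^+(x)u^-(y)$, which keeps both points away from the free
boundary.

\begin{remark}
Recently De Philippis, Hirsch and Nahon \cite{DHN} gave a short proof of Lipschitz
regularity, also without a monotonicity formula, for minimizers of
$\int|\nabla u|^2+\chi_{\{u\neq0\}}$. Their method covers systems and higher order
problems, about which we say nothing. They point out that it does not seem to extend to
two phases with different weights, which is the situation treated here.
\end{remark}

The paper is organized as follows. Section \ref{S:prelim} contains the definitions and
a normalization. In Section \ref{S:cont} we compare almost minimizers with harmonic
functions and obtain H\"older continuity. In Section \ref{S:mean} we deduce an
approximate mean value property. We prove \eqref{e:intro} in Section \ref{S:two} and
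the Lipschitz bound in Section \ref{S:lip}.

\section{Preliminaries}\label{S:prelim}

Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $q_\pm\in L^\infty(\Omega)$. Let $A$
be a field of symmetric matrices such that, for some $0<\lambda\le\Lambda$, $H\ge0$ and
$\alpha\in(0,1]$,
\[
\lambda I\le A(x)\le\Lambda I
\quad\text{and}\quad
\|A(x)-A(y)\|\le H|x-y|^\alpha
\qquad\text{for }x,y\in\Omega.
\]
For an open set $D\Subset\Omega$, put
\[
J(v,D)=\int_D\langle A\nabla v,\nabla v\rangle
+q_+^2\chi_{\{v>0\}}+q_-^2\chi_{\{v<0\}}.
\]
We write $B(x,r)$ for the open ball, $B_r=B(0,r)$, and
\[
S_x=A(x)^{1/2},\qquad E(x,r)=x+S_xB_r .
\]

\begin{defn}[Almost minimizers]\label{D:am}
Let $\kappa>0$. A function $u\in W^{1,2}_{\mathrm{loc}}(\Omega)$ is a
$(\kappa,\alpha)$-almost minimizer for $J$ in $\Omega$ if the inequality
\begin{equation}\label{e:am}
J(u,D)\le J(v,D)+\kappa r^{n+\alpha}\qquad\text{for all }v\in u+W^{1,2}_0(D)
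\end{equation}
holds for every ball $D=B(x,r)\Subset\Omega$, or else for every ellipsoid
$D=E(x,r)\Subset\Omega$. If in addition $q_-\equiv0$ and $u\ge0$, we call $u$ an almost
minimizer for $J^+$.
\end{defn}

The two alternatives are Definitions 2.1 and 2.2 of \cite{DEST}. Since $J^+$ is a
special case, it needs no separate treatment.

\medskip
\noindent{\bf Notation:} We set $u^\pm=\max(\pm u,0)$ and fix the exponents
\[
\beta=\alpha/3,\qquad \eps=\beta/12 .
\]
The letters $C$ and $c$ stand for positive constants that depend only on $n$, $\alpha$,
$\lambda$, $\Lambda$ and $H$.

\subsection{Changes of scale}\label{S:scale}
We say that an almost minimizer $u$ is \emph{normalized} if
\begin{equation}\label{e:norm}
\overline B_5\subset\Omega,\qquad \Lambda=1,\qquad \kappa\le1,\qquad
\|q_\pm\|_\infty\le1,\qquad \fint_{B_5}|\nabla u|^2\le2^n .
\end{equation}
The general case reduces to this one. Dividing $J$ by $\Lambda$ gives $\Lambda=1$, and
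multiplies $\lambda$, $H$, $q_\pm$ and $\kappa$ by powers of $\Lambda$. Next let
$B(x_0,2r_0)\Subset\Omega$ with $r_0\le1$, and put
\begin{equation}\label{e:N}
N=\Big(\fint_{B(x_0,2r_0)}|\nabla u|^2\Big)^{1/2}
+\|q_+\|_\infty+\|q_-\|_\infty+(\kappa r_0^\alpha)^{1/2}.
\end{equation}
For $x_1\in B(x_0,r_0)$ and $s=r_0/5$, the function
\begin{equation}\label{e:rescale}
\widetilde u(x)=\frac{u(x_1+sx)}{Ns}
\end{equation}
is an almost minimizer with coefficients $A(x_1+sx)$, weights $q_\pm(x_1+sx)/N$ and
constant $\kappa s^\alpha/N^2$. It is normalized, with the same $\lambda$ and $H$.

\emph{From now until Theorem \ref{T:main}, $u$ is a normalized almost minimizer.}

\subsection{Frozen coefficients}
Since $\Lambda=1$, we have
\begin{equation}\label{e:incl}
B(x,\lambda^{1/2}r)\subset E(x,r)\subset B(x,r).
\end{equation}
Let $x\in B_4$ and $0<r\le1$. A competitor in $E(x,r)$ can be extended by $u$ to
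$B(x,r)$, so \eqref{e:am} holds for $D=E(x,r)$ under either alternative of Definition
\ref{D:am}. For $\xi\in B_1$ put
\[
u_x(\xi)=u(x+S_x\xi),\qquad A_x(\xi)=S_x^{-1}A(x+S_x\xi)S_x^{-1}.
\]
This substitution turns $E(x,r)$ into $B_r$, and turns
$\langle A\nabla u,\nabla u\rangle$ into $\langle A_x\nabla u_x,\nabla u_x\rangle$.
Moreover
\begin{equation}\label{e:coef}
\|A_x(\xi)-I\|\le C|\xi|^\alpha,\qquad \|S_x^{-1}S_y-I\|\le C|x-y|^\alpha .
\end{equation}
The second bound holds because the square root is smooth, hence Lipschitz, on the
compact convex set of symmetric matrices between $\lambda I$ and $I$.

\section{H\"older continuity of almost minimizers}\label{S:cont}

For $x\in B_4$ and $0<r\le1$, let $h_{x,r}$ be the harmonic function in
$u_x+W^{1,2}_0(B_r)$, and set
\[
\omega(x,r)=\Big(\fint_{B_r}|\nabla u_x|^2\Big)^{1/2},\qquad
\delta(x,r)=\Big(\fint_{B_r}|\nabla u_x-\nabla h_{x,r}|^2\Big)^{1/2}.
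\]
The next lemma is the only place where almost minimality is used. Its proof follows
\cite[Sections 2 and 3]{DT}.

\begin{lemma}\label{L:cont}
The function $u$ has a continuous representative in $B_4$, and
\begin{equation}\label{e:holder}
|u(x)-u(y)|\le C|x-y|^{1-\eps}\qquad\text{for }x,y\in\overline B_3 .
\end{equation}
For $x\in B_3$ and $0<r\le1$ we have $\delta(x,r)\le C$. If $u$ has no zero in
$\overline E(x,r)$, then $\delta(x,r)\le Cr^\beta$.
\end{lemma}

\begin{proof}
Let $x\in B_4$, $0<r\le1$ and $h=h_{x,r}$. Apply \eqref{e:am} in $E(x,r)$ to
$v(y)=h(S_x^{-1}(y-x))$, and divide by $|E(x,r)|\ge cr^n$. We get
\[
\fint_{B_r}\langle A_x\nabla u_x,\nabla u_x\rangle
\le\fint_{B_r}\langle A_x\nabla h,\nabla h\rangle+Cr^\alpha+1,
\]
where the final $1$ bounds the terms that contain $q_\pm$. Since $\nabla h$ and
$\nabla u_x-\nabla h$ are orthogonal in $L^2(B_r)$, we have
$\fint_{B_r}|\nabla h|^2\le\omega(x,r)^2$ and, by \eqref{e:coef},
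\begin{equation}\label{e:delta}
\delta(x,r)^2=\fint_{B_r}|\nabla u_x|^2-\fint_{B_r}|\nabla h|^2
\le Cr^\alpha\big(1+\omega(x,r)^2\big)+1 .
\end{equation}
As $|\nabla h|^2$ is subharmonic, its average on $B_{r/2}$ is also at most
$\omega(x,r)^2$. Hence
\[
\omega(x,r/2)\le\omega(x,r)+2^{n/2}\delta(x,r)\le(1+Cr^{\alpha/2})\,\omega(x,r)+C .
\]
The product $\prod_{j\ge0}(1+C2^{-j\alpha/2})$ converges, and $\omega(x,1)\le C$ by
\eqref{e:norm}. So $\omega(x,2^{-j})\le C(1+j)$ for all $j\ge0$, and therefore
\begin{equation}\label{e:log}
\omega(x,r)\le C\log(2/r)\qquad\text{for }x\in B_4,\ 0<r\le1 .
\end{equation}
By \eqref{e:incl} and \eqref{e:norm}, it follows that
$\fint_{B(x,r)}|\nabla u|\le Cr^{-\eps}$ for the same $x$ and $r$. Morrey's theorem
\cite[Theorem 7.19]{GT} says that a $W^{1,1}$ function which satisfies this bound on
all balls in a domain is continuous there, with oscillation at most $Cr^{1-\eps}$ on
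each such ball of radius $r$. This gives the continuity of $u$ and \eqref{e:holder}.

The bound $\delta(x,r)\le C$ follows from \eqref{e:delta} and \eqref{e:log}. Finally,
let $x\in B_3$ and suppose that $u$ has no zero in $\overline E(x,r)$. Then $u_x$ has a
constant sign on $\overline B_r$, and $h$ has the same strict sign by the maximum
principle. The terms that contain $q_\pm$ cancel, so the final $1$ in \eqref{e:delta}
can be dropped. Thus $\delta(x,r)\le Cr^{\alpha/2}\log(2/r)\le Cr^\beta$.
\end{proof}

\begin{remark}
Suppose that, on ellipsoids, the right side of \eqref{e:am} is replaced by
$(1+\kappa'r^\alpha)J(v,D)+\kappa r^{n+\alpha}$. This only adds
$C\kappa'r^\alpha(1+\omega(x,r)^2)$ to \eqref{e:delta}. So everything below also holds
for the multiplicative almost minimizers of \cite{DT} and \cite[Section 2.2]{DEST},
with constants that depend on $\kappa'$ as well.
\end{remark}

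\section{Almost minimizers have an approximate mean value property}\label{S:mean}

We now turn the bounds on $\delta$ into pointwise information, first on $u$ and then on
$\nabla u$.

\begin{lemma}\label{L:mean}
Let $x\in B_3$ and $0<r\le1$. Then
\begin{equation}\label{e:mean}
\Big|u(x)-\fint_{E(x,r)}u\Big|\le Cr .
\end{equation}
If $u$ has no zero in $E(x,r)$, then
\begin{equation}\label{e:mean2}
\Big|u(x)-\fint_{E(x,r)}u\Big|\le Cr^{1+\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The function $m(s)=\fint_{E(x,s)}u=\fint_{B_1}u_x(s\xi)\,d\xi$ is locally absolutely
continuous on $(0,r]$, and tends to $u(x)$ as $s\to0$. Testing $\Delta h_{x,s}=0$
against $|\xi|^2-s^2$ gives $\int_{B_s}\langle\nabla h_{x,s},\xi\rangle\,d\xi=0$. So,
for almost every $s$,
\[
|m'(s)|=\Big|\fint_{B_s}\Big\langle\nabla u_x-\nabla h_{x,s},\frac{\xi}{s}\Big\rangle
\,d\xi\Big|\le\delta(x,s).
\]
Integrate over $(0,r)$ and use Lemma \ref{L:cont}.
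\end{proof}

\begin{lemma}\label{L:grad}
Let $x\in B_3$ be a Lebesgue point of $\nabla u$, and let $0<r\le1$. If $u$ has no zero
in $\overline E(x,r)$, then
\[
|\nabla u(x)|\le \frac Cr\,\osc_{E(x,r)}u+C .
\]
\end{lemma}

\begin{proof}
For $0<s\le r$ let $p(s)=\fint_{B_s}\nabla u_x$. Since
$u_x-h_{x,s}\in W_0^{1,2}(B_s)$ and $\nabla h_{x,s}$ is harmonic,
\[
p(s)=\fint_{B_s}\nabla h_{x,s}=\fint_{B_{s/2}}\nabla h_{x,s}.
\]
Hence $|p(s/2)-p(s)|\le2^{n/2}\delta(x,s)\le Cs^\beta$. Also $p(s)\to S_x\nabla u(x)$
as $s\to0$. Summing over $s=2^{-j}r$, we get $|S_x\nabla u(x)|\le|p(r)|+C$. The
divergence theorem, applied to $u_x-u(x)$, gives $|p(r)|\le\frac nr\osc_{E(x,r)}u$.
\end{proof}

\section{A two-point estimate for the two phases}\label{S:two}

The following theorem takes the place of the monotonicity formula. The only properties
of $u$ that enter its proof are \eqref{e:holder} and \eqref{e:mean2}. In the one-phase
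case $u^-=0$, and this section can be skipped.

\begin{theorem}\label{T:two}
For all $x,y\in B_1$ we have $u^+(x)\,u^-(y)\le C|x-y|^2$.
\end{theorem}

\begin{proof}
For $(x,y)\in\overline B_2\times\overline B_3$ let $\rho(x,y)=|S_x^{-1}(x-y)|$, so that
\[
|x-y|\le\rho(x,y)\le\lambda^{-1/2}|x-y|\le5\lambda^{-1/2}.
\]
Fix $\mu\in(0,1)$; no constant below depends on $\mu$. Put
\[
\eta(x)=2-|x|,\qquad \varphi(s)=\mu+Ks-s^{1+\eps},\qquad K=1+5\lambda^{-1/2}.
\]
Then $\mu+s\le\varphi(s)\le\mu+Ks$ for $0\le s\le5\lambda^{-1/2}$. The function
\[
F(x,y)=\frac{\eta(x)\,u^+(x)\,u^-(y)}{\varphi(\rho(x,y))^2}
\]
is continuous on $\overline B_2\times\overline B_3$. It is enough to prove that its
maximum $M$ is at most $C$. Indeed $\eta\ge1$ on $B_1$, so the theorem then follows by
letting $\mu\to0$.

We may assume that $M\ge1$. From now on $(x,y)$ is a point where $F=M$, and
$d=\rho(x,y)$. Then $u(x)>0>u(y)$ and $d>0$. By the definition of $F$ and by
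\eqref{e:holder},
\[
d^2\le M\varphi(d)^2=\eta(x)\,u^+(x)\,u^-(y),\qquad
u^+(x)+u^-(y)=u(x)-u(y)\le Cd^{1-\eps}.
\]
Since $\eta\le2$ and $\varphi(d)\ge d$, it follows that
\begin{equation}\label{e:apriori}
M\le Cd^{-2\eps},\quad\ \varphi(d)\le Cd^{1-\eps},\quad\
\eta(x)\ge cd^{2\eps},\quad\ \min\big(u^+(x),u^-(y)\big)\ge cd^{1+\eps}.
\end{equation}
By the first of these bounds, we only need to show that $d\ge c$. So we suppose that
$d$ is smaller than a suitable constant, and derive a contradiction. We work at the
scale
\[
r=d^{1+3\eps}\le d/8 .
\]

\medskip
\noindent\textbf{Step 1: averages near $x$ and $y$.}
By \eqref{e:apriori} we have $r\le Cd\,\eta(x)$, so $B(x,r)\subset B_2$. Since
$|y|\le2+d$, we also have $B(y,r)\subset B_3$. By \eqref{e:holder}, the oscillation of
$u$ on each of these two balls is at most $Cr^{1-\eps}=Cd^{1+2\eps-3\eps^2}$. As
$\eps<1/3$ and $d$ is small, this is less than the lower bound $cd^{1+\eps}$ in
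\eqref{e:apriori}. Thus $u>0$ on $B(x,r)$ and $u<0$ on $B(y,r)$. The functions
\[
a(\xi)=\frac{u(x+S_x\xi)}{u(x)},\qquad b(\xi)=\frac{u(y+S_y\xi)}{u(y)}
\]
are therefore positive on $B_r$, and $a(0)=b(0)=1$. Because
$r^{1+\beta}\le d^{1+\eps}d^\beta$, \eqref{e:mean2} and \eqref{e:apriori} give
\begin{equation}\label{e:lower}
\fint_{B_r}a+\fint_{B_r}b\ge2-Cd^\beta .
\end{equation}

\medskip
\noindent\textbf{Step 2: maximality.}
Let $e$ be the unit vector $S_x^{-1}(x-y)/d$. Given $\xi,\zeta\in B_r$, put
$x'=x+S_x\xi$ and $y'=y+S_y\zeta$. By \eqref{e:coef},
\[
\rho(x',y')=\big|S_{x'}^{-1}S_x\,(de+\xi-S_x^{-1}S_y\zeta)\big|
=|de+\xi-\zeta|+O(d^{1+\alpha}).
\]
Both $\rho(x',y')$ and $|de+\xi-\zeta|$ lie in $[d/2,2d]$. On this interval
\begin{equation}\label{e:phi}
\varphi\ge d/2,\qquad 0\le\varphi'\le K,\qquad
cd^{\eps-1}\le-\varphi''\le Cd^{\eps-1}.
\end{equation}
Hence $\varphi(\rho(x',y'))\le(1+Cd^\alpha)\,\varphi(|de+\xi-\zeta|)$. Also
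$\eta(x')\ge\eta(x)-r\ge(1-Cd)\eta(x)$. So the inequality $F(x',y')\le F(x,y)$ yields
\begin{equation}\label{e:max}
a(\xi)\,b(\zeta)\le\theta f(\xi-\zeta)^2\qquad\text{for }\xi,\zeta\in B_r,
\end{equation}
where
\[
\theta=1+Cd^\alpha,\qquad f(w)=\frac{\varphi(|de+w|)}{\varphi(d)} .
\]

\medskip
\noindent\textbf{Step 3: from the product to the sum.}
For $\xi\in B_r$ let $\xi^*=\xi-2\langle\xi,e\rangle e$ be its reflection across
$e^\perp$. Note that $|de-\xi^*|=|de+\xi|$. Set
\[
Q(\xi)=f(\xi)^2=f(-\xi^*)^2,\qquad
P(\xi)=f(\xi-\xi^*)=\frac{\varphi(d+2\langle\xi,e\rangle)}{\varphi(d)} .
\]
We apply \eqref{e:max} to the three pairs $(\xi,0)$, $(0,\xi^*)$ and $(\xi,\xi^*)$.
Since $\theta\ge1$, this gives
\[
a(\xi)\le\theta Q,\qquad b(\xi^*)\le\theta Q,\qquad a(\xi)\,b(\xi^*)\le\theta^2P^2 .
\]
By the first two bounds, $(\theta Q-a(\xi))(\theta Q-b(\xi^*))\ge0$. We expand this
product (a device familiar in optimization \cite{McC}) and use the third bound:
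\begin{equation}\label{e:sum}
a(\xi)+b(\xi^*)\le\theta\Big(Q+\frac{P^2}{Q}\Big)
=\theta\Big(2P+\frac{(Q-P)^2}{Q}\Big).
\end{equation}
The last term is of fourth order in $r/d$. Indeed $f(0)=1$, and \eqref{e:phi} gives
$|\nabla f|\le C/d$ and $|\nabla^2f|\le C/d^2$ on $B_{d/2}$. The vector $\nabla f(0)$
is parallel to $e$, so
$\langle\nabla f(0),\xi-\xi^*\rangle=2\langle\nabla f(0),\xi\rangle$. By Taylor's
formula, both $P(\xi)$ and $Q(\xi)$ are equal to
\[
1+2\langle\nabla f(0),\xi\rangle+O(r^2/d^2).
\]
In particular $Q\ge1/2$, and
\begin{equation}\label{e:fourth}
\frac{(Q-P)^2}{Q}\le C\Big(\frac rd\Big)^4=Cd^{12\eps}\qquad\text{on }B_r .
\end{equation}

\medskip
\noindent\textbf{Step 4: strict concavity.}
On $B_r$, the function $\langle\xi,e\rangle$ has mean $0$ and its square has mean
$r^2/(n+2)$. We use Taylor's formula for $\varphi$, the lower bound for $-\varphi''$ in
\eqref{e:phi}, and then the upper bound for $\varphi(d)$ in \eqref{e:apriori}:
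\begin{equation}\label{e:gain}
\fint_{B_r}P\le1-\frac{c\,d^{\eps-1}r^2}{\varphi(d)}\le1-cd^{8\eps}.
\end{equation}
Now average \eqref{e:sum} over $B_r$. The reflection preserves $B_r$ and Lebesgue
measure, so \eqref{e:lower}, \eqref{e:fourth} and \eqref{e:gain} give
\[
2-Cd^\beta\le(1+Cd^\alpha)\big(2-cd^{8\eps}+Cd^{12\eps}\big).
\]
Since $\alpha>\beta=12\eps$, this implies $cd^{8\eps}\le Cd^{12\eps}$, which is false
for small $d$.
\end{proof}

\begin{remark}
The following computation is not needed later, but it explains why the
Friedland--Hayman inequality never has to be quoted. Take two open cones whose closures
meet only at $0$. Let $v$ and $w$ be positive harmonic functions in these cones that
vanish continuously on the boundary and are homogeneous of positive degrees with sum
$\gamma$. Then $G(x,y)=v(x)w(y)|x-y|^{-\gamma}$ is homogeneous of degree $0$, so it has
an interior maximum point $(x,y)$. Write $x-y=de$ with $d=|x-y|$. At the maximum,
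$|\nabla\log v(x)|=|\nabla\log w(y)|=\gamma/d$. The Laplacian of
$\xi\mapsto\log G(x+\xi,y+\xi^*)$ at $0$ is therefore $(4\gamma-2\gamma^2)/d^2$, and it
cannot be positive. Hence $\gamma\ge2$, which is the inequality of \cite{FH} for such
cones.
\end{remark}

\section{Local Lipschitz continuity for one and two phases}\label{S:lip}

We first show that $u$ grows at most linearly away from its zeros. Set
$r_1=\lambda^{1/2}/5$.

\begin{lemma}\label{L:growth}
If $x,z\in B_{r_1}$ and $u(z)=0$, then $|u(x)|\le C|x-z|$.
\end{lemma}

\begin{proof}
We may assume that $s=|x-z|>0$. Let $R=2\lambda^{-1/2}s$, so that $R<4/5$. By
\eqref{e:incl},
\[
E(x,s)\subset B(z,2s)\subset E(z,R)\subset B_1 .
\]
Put $m_\pm=\fint_{E(z,R)}u^\pm$. Since $u(z)=0$, \eqref{e:mean} gives
$|m_+-m_-|\le Cs$. Averaging Theorem \ref{T:two} over $E(z,R)\times E(z,R)$ gives
$m_+m_-\le Cs^2$. Hence
\[
\Big(\fint_{E(z,R)}|u|\Big)^2=(m_+-m_-)^2+4m_+m_-\le Cs^2 .
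\]
We use \eqref{e:mean} once more, now at $x$:
\[
|u(x)|\le Cs+\fint_{E(x,s)}|u|\le Cs+C\fint_{E(z,R)}|u|\le Cs .\qedhere
\]
\end{proof}

We now drop the assumption that $u$ is normalized.

\begin{theorem}\label{T:main}
Every $(\kappa,\alpha)$-almost minimizer $u$ for $J$ or $J^+$ in $\Omega$ is locally
Lipschitz in $\Omega$. More precisely, if $B(x_0,2r_0)\Subset\Omega$ and $r_0\le1$,
then
\[
\|\nabla u\|_{L^\infty(B(x_0,r_0))}\le
C\bigg[\Big(\fint_{B(x_0,2r_0)}|\nabla u|^2\Big)^{1/2}
+\|q_+\|_\infty+\|q_-\|_\infty+(\kappa r_0^\alpha)^{1/2}\bigg],
\]
where $C$ depends only on $n$, $\alpha$, $\lambda$, $\Lambda$ and $H$.
\end{theorem}

\begin{proof}
By Section \ref{S:scale} we may assume that $\Lambda=1$. Lemma \ref{L:cont}, applied to
the rescalings \eqref{e:rescale}, shows that $u$ is continuous. The bracket in the
statement is the number $N$ of \eqref{e:N}, and $\nabla u=0$ almost everywhere on
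$\{u=0\}$. So it suffices to prove that $|\nabla u(x_1)|\le CN$ at each Lebesgue point
$x_1\in B(x_0,r_0)$ of $\nabla u$ with $u(x_1)\ne0$.

After the rescaling \eqref{e:rescale}, $u$ is normalized, $0$ is a Lebesgue point of
$\nabla u$, and $u(0)\neq0$. We must show that $|\nabla u(0)|\le C$. We choose a radius
$r$ as follows.

\smallskip
\noindent\textbf{Case 1:} $u$ has no zero in $B_{r_1}$. Take $r=r_1/2$. Then
$\osc_{B_r}u\le Cr$ by \eqref{e:holder}, because $r$ depends only on $\lambda$.

\smallskip
\noindent\textbf{Case 2:} $u$ has a zero in $B_{r_1}$. Let $z$ be a zero nearest to the
origin, and take $r=|z|/2>0$. Then $\osc_{B_r}u\le Cr$ by Lemma \ref{L:growth}.

\smallskip
In both cases $u$ has no zero in $\overline E(0,r)\subset\overline B_r$, and Lemma
\ref{L:grad} gives $|\nabla u(0)|\le C$.
\end{proof}

\begin{remark}
In \cite{DEST} the energy in the Lipschitz estimate is averaged over an ellipsoid.
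Applying Theorem \ref{T:main} to the balls $B(x,\lambda^{1/2}r_0)$ with
$x\in E(x_0,r_0)$ gives the same estimate with $E(x_0,r_0)$ and
$E(x_0,2r_0)\Subset\Omega$ in place of the two balls, for $r_0\le\lambda^{-1/2}$.
\end{remark}

\begin{thebibliography}{DEST}

\bibitem[AC]{AC} H. W. Alt and L. A. Caffarelli,
\emph{Existence and regularity for a minimum problem with free boundary},
J. Reine Angew. Math. \textbf{325} (1981), 105--144.

\bibitem[ACF]{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman,
\emph{Variational problems with two phases and their free boundaries},
Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

\bibitem[ATU]{ATU} D. J. Ara\'ujo, E. V. Teixeira and J. M. Urbano,
\emph{On a two-phase free boundary problem ruled by the infinity Laplacian},
arXiv:1812.04782.

\bibitem[AP]{AP} \'A. Arroyo and M. Parviainen,
\emph{Asymptotic H\"older regularity for the ellipsoid process}, arXiv:1905.02037.

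\bibitem[DEST]{DEST} G. David, M. Engelstein, M. Smit Vega Garcia and T. Toro,
\emph{Regularity for almost-minimizers of variable coefficient Bernoulli-type
functionals}, arXiv:1909.05043.

\bibitem[DT]{DT} G. David and T. Toro,
\emph{Regularity of almost minimizers with free boundary},
Calc. Var. Partial Differential Equations \textbf{54} (2015), 455--524; arXiv:1306.2704.

\bibitem[DHN]{DHN} G. De Philippis, J. Hirsch and M. Nahon,
\emph{Optimal regularity for vectorial, higher order and non-minimizing Bernoulli
problems}, arXiv:2609.12180.

\bibitem[DS1]{DS} D. De Silva and O. Savin,
\emph{Almost minimizers of the one-phase free boundary problem}, arXiv:1901.02007.

\bibitem[DS2]{DS2} D. De Silva and O. Savin,
\emph{Lipschitz regularity of solutions to two-phase free boundary problems},
arXiv:1702.02958.

\bibitem[DK]{DK} S. Dipierro and A. L. Karakhanyan,
\emph{Stratification of free boundary points for a two-phase variational problem},
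Adv. Math. \textbf{328} (2018), 40--81.

\bibitem[FH]{FH} S. Friedland and W. K. Hayman,
\emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of
subharmonic functions}, Comment. Math. Helv. \textbf{51} (1976), 133--161.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[IL]{IL} H. Ishii and P.-L. Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential
equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem[LR]{LR} T. Lindvall and L. C. G. Rogers,
\emph{Coupling of multidimensional diffusions by reflection},
Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem[LP]{LP} H. Luiro and M. Parviainen,
\emph{Regularity for nonlinear stochastic games},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{35} (2018), 1435--1456.

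\bibitem[McC]{McC} G. P. McCormick,
\emph{Computability of global solutions to factorable nonconvex programs, Part I},
Math. Programming \textbf{10} (1976), 147--175.

\bibitem[QT]{QT} O. S. de Queiroz and L. S. Tavares,
\emph{Almost minimizers for semilinear free boundary problems with variable
coefficients}, Math. Nachr. \textbf{291} (2018), 1486--1501.

\bibitem[Tr]{Trey} B. Trey,
\emph{Lipschitz continuity of the eigenfunctions on optimal sets for functionals with
variable coefficients}, ESAIM Control Optim. Calc. Var. \textbf{26} (2020), article 89.

\end{thebibliography}

\end{document}
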